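# A short proof that polygonal lines evolve by the binormal flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica and Vega proved that a polygonal line with corners at the integers, whose angles flatten fast enough, is the initial datum of a solution of the binormal flow that is regular for $t\ne0$ and stays within $C\sqrt{|t|}$ of the datum. We give a short, self-contained proof. We round off the corners at a small positive time, bound the curvature of the resulting smooth solution by a monotone energy, and pass to the limit. The proof also weakens the decay hypothesis and gives explicit constants for all times.

## 1. Introduction

The binormal flow of arclength-parametrized curves in $\mathbb R^3$ is
$$\chi_t=\chi_x\wedge\chi_{xx}.\tag{BF}$$
Let $\chi_0:\mathbb R\to\mathbb R^3$ be a polygonal line with $\chi_0'=\xi_k\in\mathbb S^2$ on $(k,k+1)$ for $k\in\mathbb Z$. Let $\theta_k\in(0,\pi]$ be its angle at $x=k$, so that $\angle(\xi_{k-1},\xi_k)=\pi-\theta_k$. The value $\theta_k=\pi$ means that there is no corner. Define $a_k\ge0$ by
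$$\sin(\theta_k/2)=e^{-\pi a_k^2/2},$$
and write $a\in\ell^{2,s}$ if $\sum_k(1+|k|)^{2s}a_k^2<\infty$.

### Known results

**Theorem A** (Banica–Vega [1, Theorem 1.1]). *If $a\in\ell^{2,3}$, there is a solution of (BF), smooth for $t\ne0$ and weak on $\mathbb R$, with $|\chi(t,x)-\chi_0(x)|\le C\sqrt{|t|}$ for $x\in\mathbb R$ and $|t|\le1$.*

The weakest hypothesis I have found in the literature is $a\in\ell^{2,s}$ with $s>3/2$; see [2, Theorem 2.2] and [3, Theorem 1.2]. "Smooth" refers to the finite regularity that the construction provides. As [3] makes explicit, this is continuity in $t\neq 0$ with values in $H^{s+2}_{\rm loc}$.

The proof in [1], which is also the route taken in the expositions [2, 4], has two parts. First, a fixed point argument constructs a solution of the cubic Schrödinger equation with prescribed singular behaviour at $t=0$. Second, the trace at $t=0$ of the associated curve is identified. This requires oscillatory integral estimates in time and space for the tangent and for modulated normal vectors, a blow-up analysis at each corner, and a computation of the torsion angles.

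The preprint [5] proposes a construction from a linear Schrödinger evolution. Its frame equations [5, (2.2)] are those of Lemma 1 below without the term in $J$. They are compatible only if $|u|$ is independent of $x$, so I do not count it as a proof for several corners.

### The result

Put
$$M=\sum_k a_k^2,\qquad P=\sum_k k^2a_k^2,\qquad K=\big(M+2\pi\sqrt{MP}\big)^{1/2}.$$

**Theorem.** *Suppose $a\in\ell^{2,1}$, or equivalently $\sum_k k^2(\pi-\theta_k)^2<\infty$. There is a continuous $\chi:\mathbb R^2\to\mathbb R^3$ with $\chi(0,\cdot)=\chi_0$ and the following properties.*

1. *For $t\ne0$, $\chi$ is a classical solution of (BF) with $|\chi_x|=1$. It belongs to $C(\mathbb R\setminus\{0\};H^{m+2}_{\rm loc})$ for every integer $m\ge1$ such that $a\in\ell^{2,m}$. If $a\in\ell^{2,m}$ for all $m$, it is $C^\infty$ for $t\neq0$.*
2. *For all $(t,x)\in\mathbb R^2$,*
$$|\chi(t,x)-\chi_0(x)|\le 2K\sqrt{|t|}+2\pi M|t|.$$
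3. *The function $\chi_x\wedge\chi_{xx}$ is locally integrable, and (BF) holds in distributions on $\mathbb R^2$.*

The case $m=3$ gives Theorem A, with $C=2K+2\pi M$.

### What is new

We never solve an equation from the singular time, and we never study a frame as $t\to0$. We start at time $\varepsilon>0$ from a smooth curve whose filament function is a finite sum
$$u_{\varepsilon,\alpha}(x)=\frac1{\sqrt\varepsilon}\sum_k\alpha_k\,e^{i(x-k)^2/4\varepsilon},\tag{1}$$
and we prove two independent facts.

* Whatever the phases of the $\alpha_k$, if $|\alpha_k|\le a_k$ the curve moves with speed at most $K/\sqrt t+2\pi M$ (Proposition 2).
* If the phases are chosen one after another, the curve at time $\varepsilon$ is close to $\chi_0$ (Proposition 4). This concerns only a linear ODE.

The speed bound is integrable at $t=0$, so any limit of these solutions has datum $\chi_0$.

Several ingredients are borrowed. The sums (1) come from [1], which follows Kita. So do their reduction to a periodic problem and the idea that moduli encode angles while phases encode torsion. The energy identity is a periodic form of the pseudo-conformal law of Ginibre and Velo [6]; a related estimate is used in [1, §2.3] to continue local solutions. The higher norms are controlled by a standard correction-term argument, as in [7]. Lemmas 1 and 3 are known, and their proofs are included.

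Theorem A is an existence statement. The further results of [1] on the Schrödinger equation, and the uniqueness in a restricted class discussed there, are neither used nor reproved here.

## 2. Frames

Identify $\mathbb R^3$ with $\mathbb R\times\mathbb C$ and put $e_0=(1,0)$, so that $e_0\wedge(0,z)=(0,iz)$. Define antisymmetric matrices $\Omega(z)$ and $J$, and rotations $R(\varphi)$ about $e_0$, by
$$\Omega(z)(\tau,\zeta)=(-\operatorname{Re}(\bar z\zeta),\,\tau z),\qquad J(\tau,\zeta)=(0,i\zeta),\qquad R(\varphi)=e^{\varphi J}.$$
Direct computation gives
$$[\Omega(z),\Omega(w)]=\operatorname{Im}(\bar zw)J,\qquad [J,\Omega(z)]=\Omega(iz),\qquad R(\varphi)\Omega(z)R(-\varphi)=\Omega(e^{i\varphi}z).\tag{2}$$

A curve $\gamma$ has *filament function* $u:\mathbb R\to\mathbb C$ if there is a *frame* $F:\mathbb R\to SO(3)$ with
$$F'=F\,\Omega(u),\qquad \gamma'=Fe_0.$$
Then $|\gamma'|=1$ and $|\gamma'\wedge\gamma''|=|u|$.

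**Lemma 1** (Hasimoto [8], Koiso [9]). *Let $u$ be a smooth solution on $[\varepsilon,\infty)\times\mathbb R$ of*
$$iu_t+u_{xx}+\tfrac12|u|^2u=0,\tag{NLS}$$
*and let $\gamma$ have filament function $u(\varepsilon)$. Then (BF) has a smooth solution with $\chi(\varepsilon)=\gamma$ such that $\chi(t)$ has filament function $u(t)$. In particular $|\chi_t|=|u|$.*

*Proof.* Put $A=\Omega(u)$ and $B=\Omega(iu_x)-\frac12|u|^2J$. By (2),
$$A_t-B_x-[A,B]=\Omega\big(u_t-iu_{xx}-\tfrac i2|u|^2u\big)=0.$$
So the frame of $\gamma$ extends to a solution of $F_x=FA$, $F_t=FB$. For $T=Fe_0$ we have $T\wedge T_x=F(0,iu)$, and hence $(T\wedge T_x)_x=F(0,iu_x)=T_t$. Let $\chi$ be the primitive of the closed form $T\,dx+T\wedge T_x\,dt$ with $\chi(\varepsilon,0)=\gamma(0)$. ∎

## 3. A speed bound independent of the starting time

Substitute
$$u(t,x)=\frac{e^{ix^2/4t}}{\sqrt t}\,V\Big(t,\frac x{2t}\Big).\tag{3}$$
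Then (NLS) with $u(\varepsilon)=u_{\varepsilon,\alpha}$ becomes a $2\pi$-periodic problem for $V(t,y)$:
$$4it^2V_t=-V_{yy}-2t|V|^2V,\qquad V(\varepsilon,y)=\sum_k\alpha_ke^{ik^2/4\varepsilon}e^{-iky}.\tag{4}$$
Norms on the circle are taken with respect to $dy/2\pi$.

**Proposition 2.** *Let $a\in\ell^{2,1}$ and $0<\varepsilon\le1$, and let $\alpha$ be finitely supported with $|\alpha_k|\le a_k$. Then (4) has a smooth solution for all $t\ge\varepsilon$, and*
$$\|V(t)\|_\infty\le K+2\pi M\sqrt t.\tag{5}$$
*If $a\in\ell^{2,m}$ for an integer $m\ge1$, then for every $t_*\geq1$*
$$\sup_{\varepsilon\le t\le t_*}\|V(t)\|_{H^m}\le C(a,m,t_*),\tag{6}$$
*where the constant does not depend on $\varepsilon$ or $\alpha$.*

*Proof.* The linear propagator of (4) is unitary on each $H^m$, and $H^m$ is an algebra for $m\geq 1$. So Picard iteration gives a local solution. By the product estimate $\||V|^2V\|_{H^m}\le C_m\|V\|_\infty^2\|V\|_{H^m}$ and Gronwall's lemma, it continues as a smooth solution as long as $\|V\|_\infty$ stays bounded. It therefore suffices to prove the two estimates.

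*Proof of (5).* The mass $\|V\|_2^2\le M$ is conserved. Let
$$E(t)=\|V_y\|_2^2-t\|V\|_4^4.$$
By (4),
$$E'=-\|V\|_4^4+2\operatorname{Re}\langle -V_{yy}-2t|V|^2V,\,V_t\rangle=-\|V\|_4^4\le0.$$
Thus $E(t)\le E(\varepsilon)\le P$, which gives
$$\|V_y\|_2\le\sqrt P+\sqrt{tM}\,\|V\|_\infty.\tag{7}$$
Integrate $(|V|^2)_y$ along both arcs from a point where $|V|^2$ equals its mean to a point where it is maximal. Together with (7), this gives
$$\|V\|_\infty^2\le\|V\|_2^2+2\pi\|V\|_2\|V_y\|_2\le K^2+2\pi M\sqrt t\,\|V\|_\infty.$$
This implies (5), and then (7) gives (6) for $m=1$.

*Proof of (6) for $m\ge2$.* This part is needed only for higher regularity. We use induction on $m$. Let $c_k(t)$ and $N_k(t)$ be the Fourier coefficients of $V$ and $|V|^2V$, so that
$$c_k'=-\frac{ik^2}{4t^2}c_k+\frac i{2t}N_k.\tag{8}$$
On the set $k_1-k_2+k_3-k_4=0$ define
$$D_m=k_1^{2m}-k_2^{2m}+k_3^{2m}-k_4^{2m},\qquad \Lambda(p)=\sum p(k_1,\dots,k_4)\,c_{k_1}\bar c_{k_2}c_{k_3}\bar c_{k_4}.$$
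As a polynomial in $k_1,k_2,k_3$, $D_m$ vanishes when $k_2=k_1$ and when $k_2=k_3$. Since $D_1=2(k_1-k_2)(k_2-k_3)$, we have $D_m=qD_1$ for a polynomial $q$ of degree $2m-2$.

The largest of the $|k_i|$ is at most three times the second largest, so $|q|\le C\sum_{i<j}|k_i|^{m-1}|k_j|^{m-1}$. Apply Young's inequality with the two weighted factors in $\ell^2$ and the other two in $\ell^1\supset\ell^{2,1}$. It shows that the four-linear form with symbol $q$ is bounded on $H^{m-1}$.

From (8), after symmetrizing the indices in the first identity,
$$\frac d{dt}\|\partial_y^mV\|_2^2=-\frac i{4t}\Lambda(D_m),\qquad t\frac d{dt}\Lambda(q)=-\frac i{4t}\Lambda(qD_1)+O\big(\|V\|_{H^{m-1}}^6\big).$$
The error consists of the four terms in which one factor $c_k$ is replaced by $\frac i2N_k$. Subtracting,
$$\Big|\frac d{dt}\Big(\|\partial_y^mV\|_2^2-t\Lambda(q)\Big)\Big|\le C\big(\|V\|_{H^{m-1}}^4+\|V\|_{H^{m-1}}^6\big).$$
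By the induction hypothesis, the right side and $\Lambda(q)$ are uniformly bounded on $[\varepsilon,t_*]$. Also $\|\partial_y^mV(\varepsilon)\|_2^2\le\sum k^{2m}a_k^2$. Integrating from $\varepsilon$ proves (6). ∎

## 4. Rounding the corners

A single term of (1) turns the tangent through a known angle. The formula is due to Gutiérrez, Rivas and Vega [10], and is a form of the Landau–Zener formula [11]. Like those papers, we reduce it to a scalar second-order equation.

**Lemma 3.** *Let $b\ge0$ and $\theta\in(0,\pi]$ satisfy $\sin(\theta/2)=e^{-\pi b^2/2}$. If $T$ is the tangent of a curve with filament function $u(y)=be^{iy^2/4}$, then $\angle(T(-y),T(y))\to\pi-\theta$ as $y\to+\infty$.*

*Proof.* We may assume $b>0$ and $F(0)=I$. Put $\beta=b^2/4$, $\omega=e^{i\pi/4}$ and
$$h(y)=\int_0^\infty r^{2i\beta}e^{-r^2-\omega yr}\,dr,\qquad g=\frac2b\Big(\frac{iy}2h-h'\Big).$$
Integrating $\partial_r(r^{1+2i\beta}e^{-r^2-\omega yr})$ over $(0,\infty)$ gives $2ih''+yh'+(1+2i\beta)h=0$. Hence
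$$g'=\tfrac b2h,\qquad h'=\tfrac{iy}2h-\tfrac b2g.$$
It follows that $Z=(|g|^2-|h|^2,\ 2g\bar he^{iy^2/4})$ satisfies $Z'=-\Omega(u)Z$. So $FZ=Z(0)$, and $|Z|=|g|^2+|h|^2$ is constant.

By dominated convergence $h\to0$ as $y\to+\infty$. Therefore $Z/|Z|\to e_0$, and $T(y)\to Z(0)/|Z(0)|$. The reflection formula for the Gamma function gives
$$|h(0)|^2=\tfrac14|\Gamma(\tfrac12+i\beta)|^2=\frac\pi{4\cosh\pi\beta},\qquad |g(0)|^2=\tfrac1{4\beta}|\Gamma(1+i\beta)|^2=\frac\pi{4\sinh\pi\beta}.$$
Consequently
$$T(y)\cdot e_0\to\frac{\cosh\pi\beta-\sinh\pi\beta}{\cosh\pi\beta+\sinh\pi\beta}=e^{-2\pi\beta}=\sin\frac\theta2.$$
Since $u$ is even, (2) and ODE uniqueness give $F(-y)=R(\pi)F(y)R(\pi)$. Thus $T(-y)\cdot T(y)=2(T(y)\cdot e_0)^2-1\to\cos(\pi-\theta)$. ∎

**Proposition 4.** *For every $n\ge1$ there are $\varepsilon\in(0,1/n)$, a finitely supported $\alpha$ with $|\alpha_k|\le a_k$, and a curve $\gamma$ with filament function $u_{\varepsilon,\alpha}$, such that $|\gamma-\chi_0|\le1/n$ on $[-n,n]$.*

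*Proof.* Take $\alpha_j=a_je^{i\varphi_j}$ for $|j|\le n$, and $\alpha_j=0$ otherwise. Write $\varepsilon=\delta^4$ with $0<\delta<1/2$. Implied constants depend on $n$ and $a$, but not on $\delta$ or the phases $\varphi_j$.

Let $u=u_{\varepsilon,\alpha}=\sum u_j$, where $u_j=\delta^{-2}\alpha_je^{i(x-j)^2/4\varepsilon}$. Away from $x=j$, the term $u_j$ has the approximate primitive
$$w_j=\frac{2\varepsilon\,u_j}{i(x-j)},\qquad |w_j|=\frac{2a_j\delta^2}{|x-j|},\qquad u_j-w_j'=\frac{w_j}{x-j}.\tag{9}$$

Let $F'=F\Omega(u)$. We estimate the *transfer matrices* $F(x_0)^{-1}F(x)$ using two observations.

First, suppose $G'=GX$ and $H'=HY$, with $X,Y$ antisymmetric and $G(x_0)=H(x_0)\in SO(3)$. Then $(GH^{-1})'=G(X-Y)H^{-1}$, so for $x\geq x_0$
$$\|G(x)-H(x)\|\le\int_{x_0}^x\|X-Y\|.\tag{10}$$

Second, for a $C^1$ complex function $w$, put $W=\Omega(w)$ and $G=Fe^{-W}$. Then $\|G-F\|\le|w|$ and
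$$G^{-1}G'=e^W\Omega(u)e^{-W}-\int_0^1e^{sW}\Omega(w')e^{-sW}\,ds.$$
Taylor's formula $e^{sW}Xe^{-sW}=X+s[W,X]+O(|w|^2\|X\|)$ and (2) give
$$G^{-1}G'=\Omega(u-w')+\operatorname{Im}\big(\bar w\,(u-\tfrac12w')\big)J+O\big(|w|^2(|u|+|w'|)\big).\tag{11}$$

*Step 1: at a corner only one term acts.* Let $|k|\le n$. On $[k-\delta,k+\delta]$ take $w=\sum_{j\ne k}w_j$. By (9), $w=O(\delta^2)$, $u-w'=u_k+O(\delta^2)$, and $u,w'=O(\delta^{-2})$. So (11) reads
$$G^{-1}G'=\Omega(u_k)+O(1).$$
The interval has length $2\delta$. By (10), the substitution $x=k+\delta^2y$, and (2),
$$F(k-\delta)^{-1}F(k+\delta)=R(\varphi_k)S_kR(-\varphi_k)+O(\delta),\tag{12}$$
where $S_k$ is the transfer matrix of the filament function $a_ke^{iy^2/4}$ from $-1/\delta$ to $1/\delta$. By Lemma 3,
$$\sigma_k:=\angle(e_0,S_ke_0)\to\pi-\theta_k\qquad(\delta\to0).$$

*Step 2: along a side the frame only spins about the tangent.* On $[k+\delta,k+1-\delta]$ take $w=\sum_jw_j$, and let $\rho=\operatorname{dist}(x,\mathbb Z)\ge\delta$. By (9), $w=O(\delta^2/\rho)=O(\delta)$, $u-w'=O(\delta^2/\rho^2)$, and $u,w'=O(\delta^{-2})$. So (11) reads
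$$G^{-1}G'=\tfrac12\operatorname{Im}(\bar wu)\,J+O(\delta^2/\rho^2),$$
and the error has integral $O(\delta)$. Moreover
$$\tfrac12\operatorname{Im}(\bar wu)=\sum_{|j|\le n}\frac{a_j^2}{x-j}+\operatorname{Re}\sum_{j\ne l}\bar\alpha_j\alpha_l\,e^{i(l^2-j^2)/4\varepsilon}\,\frac{e^{i(j-l)x/2\varepsilon}}{x-j}.$$
One integration by parts shows that the second sum has integral $O(\varepsilon/\delta)$ over any subinterval. By (10), for $k+\delta\le x\le k+1-\delta$,
$$F(k+\delta)^{-1}F(x)=R(\lambda_k(x))+O(\delta),\qquad \lambda_k(x)=\int_{k+\delta}^x\sum_{|j|\le n}\frac{a_j^2}{s-j}\,ds.\tag{13}$$

*Step 3: choosing the phases.* Neither $S_k$ nor $\lambda_k$ depends on the phases, so we can choose them one at a time. Fix $Q_{-n}\in SO(3)$ with $Q_{-n}e_0=\xi_{-n-1}$. For $k=-n,\dots,n$ set
$$Q_{k+1}=Q_k\,R(\varphi_k)S_kR(-\varphi_k)\,R\big(\lambda_k(k+1-\delta)\big),$$
with $\varphi_k$ chosen as follows. As $\varphi_k$ varies, $Q_{k+1}e_0=Q_kR(\varphi_k)S_ke_0$ runs over all unit vectors at angle $\sigma_k$ from $Q_ke_0$. Take one nearest to $\xi_k$. Then
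$$\angle(Q_{k+1}e_0,\xi_k)=\big|\angle(Q_ke_0,\xi_k)-\sigma_k\big|\le\angle(Q_ke_0,\xi_{k-1})+|\pi-\theta_k-\sigma_k|.$$
By induction on $k$, $Q_{k+1}e_0\to\xi_k$ as $\delta\to0$.

With these phases, let $F$ be the frame with $F(-n-\delta)=Q_{-n}$. Multiplying finitely many relations (12) and (13) gives
$$F(x)e_0=Q_{k+1}e_0+O(\delta)\quad\text{on }[k+\delta,k+1-\delta],\qquad |k|\le n.$$
So $Fe_0\to\chi_0'$ in $L^1(-n,n)$ as $\delta\to0$. For small $\delta$, the curve $\gamma(x)=\chi_0(0)+\int_0^xFe_0$ is as required. ∎

## 5. Proof of the Theorem

**The limit.** Take $\varepsilon_n$, $\alpha^n$ and $\gamma_n$ from Proposition 4. Proposition 2, formula (3) and Lemma 1 give $V_n$, $u_n$ and a smooth solution $\chi_n$ of (BF) for $t\ge\varepsilon_n$, with
$$\chi_n(\varepsilon_n)=\gamma_n,\qquad|\partial_x\chi_n|=1,\qquad|\partial_t\chi_n|\le\frac K{\sqrt t}+2\pi M.\tag{14}$$
Integrating in time,
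$$|\chi_n(t,x)-\chi_0(x)|\le\frac1n+2K\sqrt t+2\pi Mt\qquad(|x|\le n,\ t\ge\varepsilon_n).$$
By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on $(0,\infty)\times\mathbb R$. Its limit $\chi$ satisfies assertion 2 for $t>0$, and so extends continuously to $t=0$ with value $\chi_0$.

**The equation for $t>0$.** Let $a\in\ell^{2,m}$ with $m\ge1$. By (3) and (6), $u_n(t)$ is bounded in $H^m_{\rm loc}$, locally uniformly in $t>0$. The equation $\partial_xF_n=F_n\Omega(u_n)$ then bounds the frames in $H^{m+1}_{\rm loc}$, and hence $\chi_n(t)$ in $H^{m+2}_{\rm loc}$.

By interpolation, $\partial_x^j\chi_n\to\partial_x^j\chi$ locally uniformly in $(t,x)$ for $j\le m+1$. Since $m+1\ge2$, the derivatives $\partial_t\chi_n=\partial_x\chi_n\wedge\partial_x^2\chi_n$ also converge locally uniformly. So $\chi$ is a classical solution, it has $|\chi_x|=1$, and it obeys the speed bound in (14). If every $m$ is allowed, all $x$-derivatives of $\chi$ are continuous, and (BF) shows that $\chi$ is $C^\infty$.

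**Continuity in $H^{m+2}_{\rm loc}$.** By (4) and (6), $V_n$ is bounded in $H^m$ and $\partial_tV_n$ in $H^{-1}$, locally uniformly in $t>0$. So a further subsequence converges locally uniformly to some $V\in L^\infty_{\rm loc}((0,\infty);H^m)$ solving the equation in (4). Duhamel's formula gives $V\in C((0,\infty);H^m)$. The corresponding $u$ in (3) therefore lies in $C((0,\infty);H^m_{\rm loc})$.

Let $U_x=U\Omega(u)$ with $U(t,0)=I$. Then $U\in C((0,\infty);H^{m+1}_{\rm loc})$, and
$$\chi_x(t,\cdot)=Q(t)\,U(t,\cdot)\,e_0,$$
where $Q(t)\in SO(3)$ is any limit point of $F_n(t,0)$. If $t_j\to t>0$, compactness of $SO(3)$ shows that $(\chi(t_j))$ is precompact in $H^{m+2}_{\rm loc}$. Its only possible limit is $\chi(t)$. This proves assertion 1 for $t>0$.

**Negative times.** The polygonal line $\chi_0(-x)$ has angles $\theta_{-k}$, so it satisfies the same hypotheses with the same $M$ and $P$. Let $\tilde\chi$ be its evolution for positive times, and put $\chi(t,x)=\tilde\chi(-t,-x)$ for $t<0$. This solves (BF), and assertions 1 and 2 now hold for both signs of $t$.

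**The weak formulation.** The function $\chi$ is continuous on $\mathbb R^2$. For $t\ne0$,
$$|\chi_t|=|\chi_x\wedge\chi_{xx}|\le K|t|^{-1/2}+2\pi M,$$
which is locally integrable. Hence
$$\chi(t,x)=\chi_0(x)+\int_0^t(\chi_x\wedge\chi_{xx})(s,x)\,ds\qquad\text{for all }(t,x)\in\mathbb R^2.$$
This gives assertion 3. ∎

**Remark.** The proof shows that for $t>0$ the curve $\chi(t)$ has a filament function of the form (3), with $V(t)$ periodic and in $H^m$. For $m\ge2$ this is the class in which uniqueness is stated in [3, Theorem 1.2]. By that result, under the hypothesis of Theorem A our solution coincides with that of Banica and Vega for $|t|\le1$.
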